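\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\nb}[1]{\mathfrak N(#1)}
\numberwithin{equation}{section}

\title{JSJ decomposition for handlebody-knots of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the graphs that occur as the characteristic diagram (JSJ graph)
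of an atoroidal, $\partial$-irreducible handlebody-knot exterior, with no
restriction on the genus. Apart from an evident adjacency condition, the only
obstruction is the non-triviality of a group read off from the graph. In genus
two our necessary conditions give Wang's list of fourteen diagrams. In genus
$g$ there are at most $3g-3$ characteristic annuli and at most $2g$ exceptional
fibers; the first bound is sharp for all $g\geq2$ and the second for all
$g\geq4$. We also show that no algorithm decides whether a given graph occurs,
and that the genus needed to realize a graph has no computable bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Jaco--Shalen \cite{JS} and Johannson \cite{Joh}, a compact, orientable,
irreducible, $\partial$-irreducible $3$-manifold $M$ is cut by a canonical
family of essential annuli and tori into fibered and simple pieces. Following
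Wang \cite{Wan}, we call the dual graph of this decomposition the
\emph{characteristic diagram} $\Lambda_M$. As in \cite{KOW}, we distinguish
three kinds of nodes. \emph{Seifert nodes} and \emph{I-nodes} stand for Seifert
fibered and I-fibered pieces; together they are the \emph{solid} nodes of
\cite{Wan}. \emph{Hollow nodes} stand for the remaining pieces.

We study the class $\cM_g$ of compact, $\partial$-irreducible, atoroidal
$3$-submanifolds of $\sphere$ with connected boundary of genus $g\geq2$. By Fox
\cite{Fox}, each of them is homeomorphic to the exterior of a genus $g$
handlebody-knot. Wang \cite[Theorem 1.1]{Wan} proved that for $M\in\cM_2$ the
diagram $\Lambda_M$ belongs to a list of fourteen, and asked which diagrams on
the list occur. Koda--Ozawa--Wang \cite{KOW} refined the list to thirty
edge-labeled candidates. In higher genus the decomposition has been studied for
special families, such as the Hopf handlebody-links of \cite{WanH}, but we know
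of no general result. For the torus decomposition of link exteriors, see Budney
\cite{Bud}.

We extend Wang's theorem to every genus and prove a converse. A \emph{diagram}
is a finite connected graph $\Lambda$, with loops and multiple edges allowed,
whose nodes are of the three kinds and are not all Seifert. It is
\emph{admissible} if no edge has Seifert nodes at both ends or I-nodes at both
ends. We write $d_v$ for the valence of a node $v$. A \emph{genus function}
assigns $g_v=1$ to each Seifert node and an integer $g_v\geq2$ to every other
node. On $\Lambda_M$, the number $g_v$ is the genus of the boundary of the piece
that $v$ represents.

\begin{definition}\label{def:group}
A \emph{marking} $\mu$ of an admissible diagram $\Lambda$ assigns to each
Seifert node $s$ a cyclic order of the edges at $s$ and an integer $q_s\geq1$,
such that
\begin{equation}\label{eq:q}
q_s\geq2\ \text{ if } d_s\leq2,\qquad
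q_s\geq3\ \text{ if $d_s=1$ and $s$ is adjacent to an I-node.}
\end{equation}
Take one letter $t_v$ for each I-node $v$. Let $w_s$ be the word obtained by
running once through the edges at $s$ in their cyclic order and writing $t_v$
for each edge that ends at an I-node $v$. Put
\[
\Gamma(\Lambda,\mu):=\Big\langle\, t_v\ \Big|\
\begin{array}{l}
t_v^2=1\text{ for all I-nodes $v$},\quad
w_s^{q_s}=1\text{ for all Seifert nodes $s$},\\
t_v=1\text{ if $v$ is adjacent to a hollow node}
\end{array}\Big\rangle .
\]
\end{definition}

\begin{theorem}[Theorem \ref{thm:classification}]\label{intro:main}
Let $\Lambda$ be a diagram.
\begin{enumerate}
\item If $\Lambda=\Lambda_M$ with $M\in\cM_g$, then $\Lambda$ is admissible,
$\Gamma(\Lambda,\mu)$ is trivial for some marking $\mu$, and
\[
\sum_v(g_v-1)=g-1,\qquad d_v\leq g_v+1\text{ at I-nodes},\qquad
d_v\leq3g_v-3\text{ at hollow nodes}.
\]
\item Conversely, suppose $\Lambda$ is admissible and $\Gamma(\Lambda,\mu)$ is
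trivial for some marking $\mu$. Then there is a number $N$ with the following
property. For every genus function with $g_v\geq N$ at I-nodes and
$g_v\geq d_v+1$ at hollow nodes, $\Lambda$ with these genera is the
characteristic diagram of some $M\in\cM_g$, where $g=1+\sum_v(g_v-1)$.
\end{enumerate}
\end{theorem}

For $g=2$, part (i) leaves exactly the fourteen diagrams of \cite{Wan}; see
Remark \ref{rem:two}. We say that a diagram \emph{occurs in genus $g$} if it is
$\Lambda_M$ for some $M\in\cM_g$, and that it \emph{occurs} if it does so in
some genus.

\begin{corollary}\label{intro:cor}
A diagram $\Lambda$ occurs if and only if it is admissible and
$\Gamma(\Lambda,\mu)$ is trivial for some marking $\mu$. In this case it occurs
in every sufficiently large genus. In particular, every admissible diagram
without I-nodes occurs.
\end{corollary}

For instance, the path formed by two I-nodes and a Seifert node between them
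never occurs, since its groups are dihedral.

\subsection{Main results}
Besides Theorem \ref{intro:main}, we obtain sharp bounds on the size of the
diagram in a given genus.

\begin{theorem}[Theorem \ref{thm:bounds}, Propositions \ref{prop:tree} and
\ref{prop:star}]\label{intro:bounds}\hfill
\begin{enumerate}
\item For $M\in\cM_g$, the diagram $\Lambda_M$ has at most $3g-3$ edges and at
most $3g-2$ nodes. Both bounds are attained for every $g\geq2$.
\item For $M\in\cM_g$, at most $2g$ Seifert pieces of $M$ have an exceptional
fiber. This bound is attained for every $g\geq4$.
\item For $g\geq4$, the star with a hollow center and $n$ Seifert leaves occurs
in genus $g$ if and only if $n\leq2g$.
\end{enumerate}
\end{theorem}

The bound $2g$ is invisible in genus two, where $3g-3<2g$. Part (iii) shows that
the condition $g_v\geq d_v+1$ in Theorem \ref{intro:main}(ii) cannot be improved
by more than a factor of about two.

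One would like a criterion that can be checked without deciding whether a group
is trivial, and an explicit value of $N$. Neither exists.

\begin{theorem}[Theorem \ref{thm:undecidable}]\label{intro:undecidable}\hfill
\begin{enumerate}
\item No algorithm decides whether a given diagram occurs. This remains true if
I-nodes and Seifert nodes are both recorded just as solid nodes.
\item There is no computable function $f$ such that every diagram with $e$ edges
that occurs does so in some genus $g\leq f(e)$.
\end{enumerate}
\end{theorem}

The converse in Theorem \ref{intro:main} rests on an embedding theorem for books
of I-bundles (Proposition \ref{prop:embed}). The closest earlier results concern
multibranched surfaces in $\sphere$. Eto--Matsuzaki--Ozawa \cite{EMO} gave a
homological obstruction to embedding them. Eudave-Mu\~noz--Ozawa
\cite[Theorem 1.4]{EO} embedded a single surface of large genus whose three
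boundary circles wrap $p_1,p_2,p_3$ times around three circles, whenever
$\gcd(p_1,p_2,p_3)=1$. Our proposition is also akin to the realization of
patterns of homology boundary links by Cochran--Levine \cite{CL}. Its proof
places a surgery link in the kernel of a given homomorphism, a device known from
the study of quotients of knot groups \cite{GA,JL}. Hollow pieces are produced
with Myers's excellent arcs \cite{Mye}, and Theorem \ref{intro:undecidable}
builds on Slofstra's work on solution groups \cite{Slo}.

Corollary \ref{intro:cor} is a complete answer when the genus is not prescribed.
For a prescribed genus our necessary conditions and our sufficient conditions do
not meet, and we do not settle the realization question for the genus two list.
The largest number of exceptional fibers is $3$ for $g=2$ and $2g$ for $g\geq4$.
For $g=3$ we show only that it is $5$ or $6$.

\begin{problem}
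Is there an algorithm that decides whether a diagram with a given genus function
is realized? Can a member of $\cM_3$ have six exceptional fibers?
\end{problem}

\subsection{Convention}
All manifolds and maps are piecewise linear, and $3$-manifolds are orientable.
We write $\nb X$ for a regular neighborhood of $X$, and $\partial_fX$ for the
frontier of a $3$-submanifold $X\subset M$. An annulus is \emph{essential} if it
is incompressible and not $\partial$-parallel. The \emph{sides} of an I-bundle
are the annuli over the boundary of its base, and the \emph{lids} are the
components of the rest of its boundary. If an annulus lies in the boundary of a
solid torus $T$, its \emph{multiplicity} is the absolute value of the class of
its core in $H_1(T)\simeq\Z$.

We often use the fact that a compact connected $3$-submanifold of $\sphere$ has
connected boundary if and only if it has connected complement. Such a
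submanifold is irreducible, by Alexander's theorem.

\section{Characteristic diagrams}\label{sec:char}

\subsection{Characteristic surfaces}
Let $M\in\cM_g$, and let $S\subset M$ be a union of disjoint essential annuli.
The \emph{pieces} of $S$ are the components of $\overline{M-\nb S}$. A piece $X$
is \emph{fibered} if it has a Seifert fibration in which $\partial_fX$ is a
union of fibers, or an I-bundle structure whose sides form $\partial_fX$. It is
\emph{simple} if every essential annulus of $M$ in $X-\partial_fX$ is parallel
in $X$ to a component of $\partial_fX$. We use the JSJ theorem in the following
form; see also \cite[Section 3]{Bon} and \cite[Sections 1, 2]{Wan}.

\begin{theorem}[\cite{JS,Joh}]\label{thm:jsj}
Up to isotopy there is a unique such $S$ with the property that every piece is
fibered or simple, and no proper subfamily of $S$ has this property.
\end{theorem}

This $S$ is the \emph{characteristic surface}. The diagram $\Lambda_M$ has a
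node for each piece and an edge for each annulus of $S$.

\begin{lemma}\label{lem:pieces}
Every piece $X$ of the characteristic surface has connected boundary of positive
genus. If this genus is one, then $X$ is a solid torus, and $\partial_fX$
consists of parallel annuli in $\partial X$ of multiplicity at least one.
\end{lemma}
\begin{proof}
We may assume $X\neq M$. Every component of $\partial X$ contains a subsurface
of $\partial M$. Hence every component of $\sphere-X$ meets the connected set
$\sphere-M$, and $\partial X$ is connected. Since $\partial_fX$ is
incompressible, $\partial X$ is not a sphere and $\pi_1(X)$ injects into
$\pi_1(M)$. If $\partial X$ is a torus, it does not inject into $\pi_1(M)$,
because $M$ is atoroidal and $g\geq2$. So it compresses in the irreducible
manifold $X$, and $X$ is a solid torus. The multiplicity is non-zero by
incompressibility.
\end{proof}

Thus the Seifert nodes $s$ are the nodes of genus one. We denote by $q_s$ the
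multiplicity of the frontier annuli. The piece has an exceptional fiber exactly
when $q_s\geq2$. A piece of higher genus has negative Euler characteristic. It
gives an I-node if it is I-fibered, and a hollow node otherwise. The next
proposition extends part of \cite[Proposition 2.21]{Wan}, with essentially the
same arguments.

\begin{proposition}\label{prop:basic}
Let $M\in\cM_g$.
\begin{enumerate}
\item $\sum_v(g_v-1)=g-1$, and $\Lambda_M$ is an admissible diagram.
\item The multiplicities $q_s$ satisfy \eqref{eq:q}.
\item $d_v\leq g_v+1$ at I-nodes and $d_v\leq3g_v-3$ at hollow nodes.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The piece of $v$ has Euler characteristic $1-g_v$, and these numbers add up
to $\chi(M)=1-g$. If the pieces on the two sides of an annulus of $S$ were both
Seifert fibered or both I-fibered, the fibration would extend across the
annulus. This contradicts the minimality of $S$.

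(ii) If $(d_s,q_s)=(1,1)$, the frontier annulus is $\partial$-parallel. If
$(d_s,q_s)=(2,1)$, the two frontier annuli are parallel, and one of them can be
discarded. If $(d_s,q_s)=(1,2)$, the piece is an I-bundle over a M\"obius band,
so the annulus can be discarded if the adjacent piece is I-fibered.

(iii) The base of an I-fibered piece has Euler characteristic $1-g_v$ and $d_v$
boundary circles, so $1-g_v\leq2-d_v$.

Let $X$ be a hollow piece. Its frontier annuli are essential in $\partial X$, so
it suffices to show that no two of them are parallel in $\partial X$. Otherwise
two of them, $A_1$ and $A_2$, are joined by an annulus
$B\subset\partial X\cap\partial M$. Push $A_1\cup B\cup A_2$ into $X$ to obtain
an incompressible annulus $A$. It cuts $X$ into a collar $R$, which contains
$A_1\cup A_2$, and a copy $X'$ of $X$. Since $X'$ is not a solid torus and $R$
contains two frontier annuli, $A$ is not parallel in $X$ to a frontier annulus.
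As $X$ is simple, $A$ is $\partial$-parallel in $M$. The region of parallelism
contains no essential annulus of $M$, so it contains no component of $S$. It
must therefore be $X'$, which is impossible.
\end{proof}

\subsection{A recognition criterion}
A compact $3$-manifold is \emph{excellent} if it is irreducible,
$\partial$-irreducible and not a ball, and every incompressible annulus or torus
in it is $\partial$-parallel. We need the following case of Myers's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Mye}}]\label{thm:myers}
Let $X$ be a compact connected $3$-manifold with no sphere in its boundary.
Every proper arc in $X$ is homotopic, relative to its ends, to a proper arc
whose exterior is excellent.
\end{theorem}

\begin{lemma}\label{lem:recognition}
Let $M\subset\sphere$ be a compact $3$-submanifold with connected boundary of
genus $g\geq2$. Let $S\subset M$ be a union of disjoint proper annuli such that
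each component of $\overline{M-\nb S}$ is of one of the following types:
\begin{itemize}
\item[\textnormal{(S)}] a solid torus whose frontier annuli have multiplicity
$q_s\geq1$;
\item[\textnormal{(I)}] an I-bundle over a surface with non-empty boundary and
negative Euler characteristic, whose sides are the frontier annuli;
\item[\textnormal{(H)}] an excellent manifold with connected boundary of genus
at least two, in which the frontier annuli are essential and pairwise
non-parallel.
\end{itemize}
Regard these as Seifert nodes, I-nodes and hollow nodes of the dual graph
$\Lambda$. If $\Lambda$ is admissible and \eqref{eq:q} holds, then $M\in\cM_g$,
the surface $S$ is characteristic, and $\Lambda_M=\Lambda$.
\end{lemma}
\begin{proof}
Let $X$ be a piece. Its frontier annuli are incompressible. We claim that a disk
in $X$ whose boundary is essential in $\partial X$ meets the cores of these
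annuli at least twice. For (S) this holds because $d_sq_s\geq2$. For (H) there
is no such disk. For (I) the number of intersection points is even, since the
cores bound the zero section, and it is not zero, since the lids are
$\pi_1$-injective. The usual innermost disk and outermost arc arguments now show
that $M$ is $\partial$-irreducible and that the annuli of $S$ are essential.

Suppose $T\subset M$ is an incompressible torus that meets $S$ minimally. No
piece contains an incompressible torus, so $T$ meets $S$, in cores of the
annuli. By admissibility some annulus $B\subset T$ is proper in a piece $X$ of
type (I) or (H), with $\partial B\subset\partial_fX$. In case (H), $B$ is
parallel into $\partial X$. It is then parallel into $\partial_fX$, because the
frontier annuli are pairwise non-parallel. In case (I), the boundary subgroups
of the fundamental group of the base are malnormal and pairwise non-conjugate.
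So $B$ is homotopic into a side, relative to $\partial B$, and hence is parallel
into it \cite[Section 5]{Wal}. Both cases contradict minimality. Thus
$M\in\cM_g$.

A piece $X$ of type (H) is not fibered. An essential annulus of $M$ in $X$ is
parallel to an annulus in $\partial X$, which must contain exactly one frontier
annulus. So $X$ is simple, and every piece is fibered or simple.

It remains to check minimality. Suppose that all pieces of a subfamily $S'$ are
fibered or simple, and that a component $A$ of $S$ lies inside a piece $X'$ of
$S'$. By admissibility $X'$ contains a piece of type (I) or (H). So $\chi(X')<0$
and $X'$ is not Seifert fibered. No two components of $S$ are parallel, since a
product region between them would contain a solid torus piece with
$(d_s,q_s)=(2,1)$. So $X'$ is not simple, and it must be I-fibered.

The components of $S$ in $X'$ can then be made vertical
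\cite[Proposition 5.6]{Joh}, so the pieces adjacent to $A$ are I-fibered. By
admissibility one of them has type (I) and the other is a solid torus. The
latter is an I-bundle over an annulus or a M\"obius band, so $(d_s,q_s)$ is
$(2,1)$ or $(1,2)$. Both contradict \eqref{eq:q}.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Words and bindings}
Let $E$ be a compact connected $3$-manifold, and let $\Sigma$ be a union of
disjoint, connected, proper surfaces $\Sigma_1,\dots,\Sigma_m$ in $E$, which may
be one-sided. Put
\[
W:=\langle t_1,\dots,t_m\mid t_1^2,\dots,t_m^2\rangle .
\]
A loop transverse to $\Sigma$ \emph{spells} a word, with one letter $t_i$ for
each crossing of $\Sigma_i$. A generic homotopy changes this word only by
inserting and deleting subwords $t_it_i$. So, for a base point off $\Sigma$, we
get a homomorphism
\begin{equation}\label{eq:phi}
\varphi\colon\pi_1(E)\to W .
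\end{equation}
If $E-\Sigma$ is connected, then each $t_i$ is spelled by some loop, and
$\varphi$ is onto.

Let $\Lambda$ be an admissible diagram with a marking $\mu$. It is convenient to
subdivide, by a new bivalent node $b$, each edge that has no Seifert end. We put
$q_b=1$. We let $w_b=t_v$ if the edge joins an I-node $v$ to a hollow node, and
let $w_b$ be empty if both of its ends are hollow. The Seifert nodes and the new
nodes are called \emph{bindings}. Every edge now joins a binding to an I-node or
a hollow node. With $W$ generated by the letters of the I-nodes, we have
\begin{equation}\label{eq:gamma}
\Gamma(\Lambda,\mu)=W/\langle\!\langle\, w_b^{q_b}: b\text{ a binding}\,
\rangle\!\rangle .
\end{equation}

For $M\in\cM_g$, the multiplicities, together with the cyclic order of the
frontier annuli on the boundary of each Seifert piece, give a marking $\mu_M$ of
$\Lambda_M$ by Proposition \ref{prop:basic}.

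\begin{proposition}\label{prop:necessary}
The group $\Gamma(\Lambda_M,\mu_M)$ is trivial.
\end{proposition}
\begin{proof}
Each binding $b$ gives a solid torus $T_b\subset M$. For a Seifert node it is
the Seifert piece together with the adjacent components of $\nb S$. For a new
node it is the corresponding component of $\nb S$. These solid tori are
disjoint. Let $E$ be the exterior of their union in $\sphere$.

The zero sections $\Sigma_v$ of the pieces of the I-nodes are disjoint proper
surfaces in $E$; let $\Sigma$ be their union. Every point of $E-\Sigma$ can be
joined in $E-\Sigma$ to the connected set $\sphere-M$. In an I-fibered piece one
does so by moving along a fiber. So the homomorphism \eqref{eq:phi} is onto.

A meridian of $T_b$ crosses the annuli on $\partial T_b$ in their cyclic order,
$q_b$ times over. Its image under $\varphi$ is therefore conjugate to
$w_b^{\pm q_b}$. The meridians normally generate $\pi_1(E)$, because $\sphere$
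is simply connected. Hence the words $w_b^{q_b}$ normally generate $W$.
\end{proof}

\subsection{Embedding books}
A \emph{book} over $(\Lambda,\mu)$ is an oriented $3$-manifold, possibly
disconnected, built as follows. For each binding $b$ take a solid torus $T_b$
with $d_b$ disjoint parallel annuli of multiplicity $q_b$ in its boundary. Label
these annuli by the edges at $b$, in the given cyclic order. For each I-node $v$
take a compact connected surface $\Sigma_v$ with $d_v$ boundary circles, called
a \emph{page}. Glue the sides of the orientable I-bundle over $\Sigma_v$ to the
annuli labeled by the edges at $v$. The annuli labeled by edges at hollow nodes
stay in the boundary.

Books exist for any choice of pages, since each gluing map can be chosen to
reverse orientation. We identify a page with the zero section of its I-bundle.

\begin{proposition}\label{prop:embed}
Suppose $\Gamma(\Lambda,\mu)$ is trivial. Then there is $N\geq2$ such that, for
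any integers $g_v\geq N$ indexed by the I-nodes, some book over $(\Lambda,\mu)$
with $\chi(\Sigma_v)=1-g_v$ embeds in $\sphere$ with connected complement.
\end{proposition}
\begin{proof}
An isolated I-node has group $\Z_2$, so every page has non-empty boundary. Start
with any book $B$ whose pages are non-orientable. Take one handlebody for each
component of $\partial B$, form their connected sum, and glue it to $B$. This
gives a closed, connected, oriented $3$-manifold $Q\supset B$ with $Q-B$
connected.

Let $E$ be the exterior of $\bigcup_bT_b$ in $Q$, and let $\Sigma$ be the union
of the pages. Then $E-\Sigma$ is connected, so $\varphi\colon\pi_1(E)\to W$ is
onto. It therefore carries the normal closure of the meridians of the $T_b$ onto
the normal closure of the words $w_b^{q_b}$. By \eqref{eq:gamma} and the
hypothesis, we obtain:
\begin{equation}\label{eq:onto}
\text{$\varphi$ maps the normal closure of the meridians onto $W$.}
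\end{equation}
By the Lickorish--Wallace theorem \cite{Lic,Wa}, surgery on some framed link
$L\subset Q$ yields $\sphere$. We may assume that $L$ lies in the interior of
$E$.

\smallskip
\textbf{Step 1: $L$ can be isotoped in $Q$ so that each component lies in $E$
and spells the trivial element of $W$.}
Let $L_i$ be a component, joined to the base point by an arc. Push a finger of
$L_i$ along a path in $E$ to $\partial T_b$, and then across a meridian disk of
$T_b$. By general position the path can be taken embedded and disjoint from the
rest of $L$, in any homotopy class. This move is an isotopy of $L$ in $Q$, and
we carry the framing along. It fixes the other components. It multiplies the
class of $L_i$ in $\pi_1(E)$ by a conjugate of a meridian or of its inverse,
which we can prescribe. By \eqref{eq:onto}, finitely many such moves put $L_i$
in the kernel of $\varphi$. We do this for each component in turn.

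\smallskip
\textbf{Step 2: the pages can be tubed so as to miss $L$.}
Suppose $L_i$ meets $\Sigma$. The word it spells is non-empty and is trivial in
a free product of groups of order two, so it has two equal consecutive letters.
Hence some subarc $\alpha\subset L_i$ has both ends on one page $\Sigma_v$ and
has interior disjoint from $\Sigma$. Remove from $\Sigma_v$ two small disks
about the ends of $\alpha$, and attach a thin tube around $\alpha$.

The new page is connected and non-orientable, has the same boundary, and is
disjoint from the other pages. Its Euler characteristic has dropped by two. The
word of $L_i$ has lost a subword $t_vt_v$, and the words of the other components
are unchanged. Moreover $E-\Sigma$ is still connected: deleting a neighborhood
of $\alpha$ does not disconnect it, and the inside of the tube opens into what
is left. After finitely many such steps $L$ is disjoint from $\Sigma$.

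\smallskip
\textbf{Step 3: surgery.}
The solid tori $T_b$ and a thin neighborhood of the new pages form a book
$B'\subset Q-L$ with connected complement. Surgery on $L$ embeds $B'$ in
$\sphere$, and the complement stays connected. Adding a trivial tube to a page
inside a small ball keeps the complement connected and lowers the Euler
characteristic of that page by two.

We thus realize all sufficiently large $g_v$ whose parities are those of the
initial book $B$. Non-orientable surfaces with $d_v$ boundary circles have Euler
characteristics of both parities, so these parities can be prescribed at will.
There are finitely many choices, and we take $N$ large enough for all of them.
\end{proof}

\subsection{Classification theorem}

\begin{theorem}[Classification Theorem]\label{thm:classification}
For $M\in\cM_g$, the diagram $\Lambda_M$ satisfies the conditions in Theorem
\ref{intro:main}\textnormal{(i)}. Conversely, let $\Lambda$ be admissible with
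$\Gamma(\Lambda,\mu)$ trivial, and let $N$ be as in Proposition
\ref{prop:embed}. Then every genus function with $g_v\geq N$ at I-nodes and
$g_v\geq d_v+1$ at hollow nodes is realized by some $M\in\cM_g$ with
$\Lambda_M=\Lambda$ and $g=1+\sum_v(g_v-1)$.
\end{theorem}
\begin{proof}
The first assertion is Propositions \ref{prop:basic} and \ref{prop:necessary}.

For the converse, suppose first that $\Lambda$ is a hollow node with no edges.
Take a handlebody of genus $g_v-1$ in $\sphere$, and drill out an arc with
excellent exterior by Theorem \ref{thm:myers}. The result is the required $M$.

In all other cases, let $B\subset\sphere$ be the book given by Proposition
\ref{prop:embed}. We build the hollow pieces one at a time. For a hollow node
$v$, let $A_1,\dots,A_{d_v}\subset\partial B$ be the annuli labeled by the edges
at $v$. Attach thin collars $A_i\times[0,1]$ on the outside of $B$. Join the
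annuli $A_i\times\{1\}$ by $g_v-2\geq d_v-1$ thin $1$-handles so that the
collars and the handles form a connected set. The handles run in the complement
of everything built so far, which is connected and remains so. The result is a
handlebody of genus $g_v-1$ in whose boundary $\bigcup_iA_i$ has connected
complement.

By Theorem \ref{thm:myers}, this handlebody contains a proper arc with ends off
$\bigcup_iA_i$ whose exterior $Y_v$ is excellent. Drilling out the arc keeps the
complement in $\sphere$ connected. The surface $\partial Y_v$ is connected of
genus $g_v$, and $\bigcup_iA_i$ still has connected complement in it. So the
$A_i$ are essential and pairwise non-parallel in $\partial Y_v$.

Let $M:=B\cup\bigcup_vY_v$. It is connected because $\Lambda$ is, and its
complement is connected. So $\partial M$ is connected, and its genus is $g$ by
an Euler characteristic count. Let $S$ consist of the labeled annuli of the
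Seifert bindings and one of the two labeled annuli of each other binding. The
dual graph of $S$ is $\Lambda$, and Lemma \ref{lem:recognition} gives
$M\in\cM_g$ and $\Lambda_M=\Lambda$.
\end{proof}

Corollary \ref{intro:cor} follows. For its last sentence, note that a diagram
without I-nodes has a group without generators.

\begin{remark}\label{rem:two}
Let $g=2$. Theorem \ref{intro:main}(i) says that there is exactly one
non-Seifert node $v$, that $g_v=2$ and $d_v\leq3$, and that every edge meets
$v$. If $v$ is hollow, there are $1,1,3,4$ such diagrams with $d_v=0,1,2,3$,
respectively. If $v$ is an I-node, there are no loops. The group can then be
trivial only if some Seifert node has odd valence, which leaves $1,1,3$ diagrams
with $d_v=1,2,3$. These $9+5$ diagrams are those of \cite[Table 1]{Wan}.
\end{remark}

\section{Exceptional fibers}\label{sec:fibers}

Let $M\subset\sphere$ be a compact $3$-submanifold with connected boundary. A
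\emph{companion} in $M$ is a solid torus $V\subset M$ such that
$V\cap\partial M$ is a single annulus in $\partial V$, of multiplicity at least
two. A Seifert piece $T$ with an exceptional fiber contains a companion: choose
a component $B$ of $T\cap\partial M$, and remove from $T$ a collar of
$\overline{\partial T-B}$.

Given a finite graph $G$ whose edges $e$ carry integers $q_e\geq2$, let $C(G)$
be the group with a generator $t_j$ for each vertex $j$, with relations
$t_j^2=1$, and with a relation $(t_jt_k)^{q_e}=1$ for each edge $e$ joining $j$
and $k$.

\begin{lemma}\label{lem:coxeter}
Suppose $G$ has $m$ vertices and $n$ edges. If all the generators $t_j$ are
equal in $C(G)$, then $n\geq2(m-1)$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$. For
$j\neq k$, let $m_{jk}$ be the greatest common divisor of the labels of the
edges joining $j$ and $k$, and put $m_{jk}=\infty$ if there is no such edge.
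Loops impose no relation. If all $m_{jk}\geq2$, then $C(G)$ is the Coxeter group
of the matrix $(m_{jk})$, whose generators are distinct
\cite[Sections 5.3, 5.4]{Hum}. So $m_{jk}=1$ for some $j\neq k$.

At least two edges join these vertices, and their relations together amount to
$t_j=t_k$. Delete these edges and identify $j$ with $k$. The new graph has the
same group, $m-1$ vertices and at most $n-2$ edges. Hence $n-2\geq2(m-2)$.
\end{proof}

\begin{proposition}\label{prop:companions}
If $M\subset\sphere$ has connected boundary of genus $g$, then $M$ contains at
most $2g$ pairwise disjoint companions.
\end{proposition}
\begin{proof}
Let $V_1,\dots,V_n$ be disjoint companions, and let $q_i$ be the multiplicity of
$B_i:=V_i\cap\partial M$. Let $F_1,\dots,F_m$ be the components of
$\overline{\partial M-\bigcup_iB_i}$. Let $G$ be the dual graph, with a vertex
for each $F_j$ and an edge labeled $q_i$ for each $B_i$. It is connected, and
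its first Betti number $n-m+1$ is at most $g$.

The $F_j$ are disjoint proper surfaces in the exterior $E$ of $\bigcup_iV_i$ in
$\sphere$, so they define a homomorphism \eqref{eq:phi}. Suppose $B_i$ lies
between $F_j$ and $F_k$. Then a meridian of $V_i$ spells
$(t_jt_k)^{\pm q_i}$, up to conjugacy. The meridians normally generate
$\pi_1(E)$, so the composition $\pi_1(E)\to W\to C(G)$ is trivial.

On the other hand, $\sphere-M$ is connected. So is $M-\bigcup_iV_i$, since each
$V_i$ has connected frontier in $M$. Every $F_j$ has one of these two regions on
each side. Hence, for any $j$ and $k$, some loop based in $\sphere-M$ spells
$t_jt_k$. It follows that all the generators are equal in $C(G)$. By Lemma
\ref{lem:coxeter}, $n\leq g+(m-1)\leq g+n/2$.
\end{proof}

\begin{remark}
If $M$ is a handlebody-knot exterior, then $\pi_1(M)$ is normally generated by
$g$ elements and maps onto $\Z_{q_1}*\cdots*\Z_{q_n}$. So the bound $2g$ is the
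one predicted by the conjecture that a free product of $2k+1$ non-trivial cyclic
groups is not the normal closure of $k$ elements. The case $k=1$ of this
conjecture is due to Howie \cite{How}. The proof above does not use it.
\end{remark}

\begin{theorem}\label{thm:bounds}
For $M\in\cM_g$, the diagram $\Lambda_M$ has at most $3g-3$ edges and $3g-2$
nodes, and at most $2g$ Seifert pieces have an exceptional fiber. In particular,
at most $2g$ Seifert nodes have valence one or two.
\end{theorem}
\begin{proof}
Every edge has an end at a non-Seifert node $v$. At such a node
$d_v\leq3(g_v-1)$, by Proposition \ref{prop:basic} and because
$g_v+1\leq3g_v-3$ for $g_v\geq2$. Summing gives the bound on edges, and the
bound on nodes follows by connectedness. The rest follows from Proposition
\ref{prop:companions} and \eqref{eq:q}.
\end{proof}

\section{Undecidability}\label{sec:undecidable}

\subsection{Triple systems}
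A \emph{triple system} is a finite set $\cX$ with a finite list $\cT$ of
unordered triples of elements of $\cX$. Repetitions are allowed, both within a
triple and in the list. Its group is
\[
\langle\,\cX\mid x^2=1\ \ (x\in\cX),\quad xyz=1\ \ (\{x,y,z\}\in\cT)\,\rangle .
\]
These relations make the members of a triple commute, so their order is
immaterial. The triple $\{x,x,x\}$ says that $x=1$. A triple $\{x,y,z\}$ in
which $z$ is a new generator says only that $x$ and $y$ commute.

The \emph{solution group} of a finite linear system over $\Z_2$ has a generator
for each variable and one more generator $J$. Its relations say that all
generators have square one, that $J$ is central, that variables in a common
equation commute, and that the product of the variables in an equation with
right-hand side $c$ equals $J^c$.

\begin{theorem}[{\cite[Theorem 3.1, Corollary 3.3 and its proof]{Slo}}]
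\label{thm:slofstra}
No algorithm decides, given a linear system over $\Z_2$, whether $J=1$ in its
solution group.
\end{theorem}

A solution group can be rewritten effectively as the group of a triple system
that has $J$ among its generators. Each commutation is expressed as above. Each
remaining relation has the form $y_1\cdots y_k=1$ with commuting generators
$y_i$. We replace it by new generators $p_0,\dots,p_k$ for the partial products,
with triples $\{p_{i-1},y_i,p_i\}$, $\{p_0,p_0,p_0\}$ and $\{p_k,p_k,p_k\}$.

To pass from the word problem to the triviality problem, in the manner of Adian
and Rabin, we need one auxiliary group. The idea of using involutions in an
alternating group to obtain a perfect group of this kind is due to van Dobben de
Bruyn--Roberson--Schmidt \cite{DRS}.

\begin{lemma}\label{lem:gadget}
There is a triple system, with group $K$, that has two generators $x,y$ such
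that $\langle x,y\rangle\simeq\Z_2\times\Z_2$ and $x$ normally generates $K$.
\end{lemma}
\begin{proof}
Let $\cX$ be the set of double transpositions in the alternating group $A_{10}$,
and let $\cT$ list all triples of them with product one. The group of this
system maps onto $A_{10}$. We claim that it is perfect. Since it is generated by
involutions, it suffices to show that every homomorphism $h$ to $\Z_2$ is zero.

For disjoint $2$-subsets $e,f$ of $\{1,\dots,10\}$, let $h(e,f)$ be the value of
$h$ on the corresponding double transposition. If $e,f,k$ are pairwise disjoint,
then
\begin{equation}\label{eq:cocycle}
h(e,f)+h(f,k)+h(k,e)=0 .
\end{equation}
For arbitrary $2$-subsets $e,f$, put $\delta(e,f):=h(e,k)+h(f,k)$, where $k$ is
a $2$-subset disjoint from $e\cup f$. By \eqref{eq:cocycle}, two disjoint
choices of $k$ give the same value. Any two choices are both disjoint from a
third, so $\delta$ is well defined. Fix $e_0$ and put
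$\sigma(e):=\delta(e,e_0)$. Computing with some $k$ disjoint from
$e\cup f\cup e_0$, we get $h(e,f)=\sigma(e)+\sigma(f)$ for disjoint $e,f$.

The three double transpositions of a $4$-set form a triple. So $\sigma$ sums to
zero over the six $2$-subsets of any $4$-set. Fix $a\neq b$, and put
$\tau(c):=\sigma(\{a,c\})+\sigma(\{b,c\})$ for $c\neq a,b$. Comparing the
$4$-sets $\{a,c,c',c''\}$ and $\{b,c,c',c''\}$ shows that $\tau$ sums to zero
over any three distinct points. Hence $\tau$ is constant, and therefore zero. It
follows that $\sigma$ is constant and $h=0$. This proves the claim.

Now add the triples $\{x,x,x\}$ for a set of generators $x$ that is maximal
subject to the group staying non-trivial. The resulting group $K$ is non-trivial
and perfect, and each generator either is trivial in $K$ or normally generates
$K$.

Suppose every triple had a member that is trivial in $K$. Then $K$ would be
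presented by relations of the forms $x^2=1$, $x=1$ and $x=y$. It would be a free
product of copies of $\Z_2$, which is impossible for a non-trivial perfect
group. So some triple $\{x,y,z\}$ consists of non-trivial elements, and $x,y$
are as required.
\end{proof}

\begin{proposition}\label{prop:trivial}
No algorithm decides whether the group of a triple system is trivial.
\end{proposition}
\begin{proof}
Let $G$ be a solution group, presented by a triple system with generators
$x_1,\dots,x_r$, one of which is $J$. Add generators $a,u_1,\dots,u_r$ and
triples $\{x_i,a,u_i\}$. The new group is $G\times\Z_2$, and it is generated by
$\cY:=\{a,u_1,\dots,u_r\}$. For each $u\in\cY$, add a copy of the fixed system
of Lemma \ref{lem:gadget}, identifying its generator $x$ with $J$ and its
generator $y$ with $u$. Let $G^+$ be the group of the resulting system.

Suppose $J\neq1$ in $G$. Each $u\in\cY$ commutes with $J$ and has non-trivial
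second coordinate, so $\langle J,u\rangle\simeq\Z_2\times\Z_2$ in $G\times\Z_2$.
Then $G^+$ is obtained from $G\times\Z_2$ by successive amalgamations with
copies of $K$ along these subgroups. In particular it is non-trivial.

Suppose $J=1$ in $G$. Then every copy of $K$ dies in $G^+$. So does every
$u\in\cY$, and $G^+$ is trivial. Theorem \ref{thm:slofstra} completes the proof.
\end{proof}

\subsection{Diagrams of triple systems}

\begin{theorem}\label{thm:undecidable}\hfill
\begin{enumerate}
\item No algorithm decides whether a diagram occurs, even among diagrams that
have only I-nodes and trivalent Seifert nodes. Nor does any algorithm decide
whether a graph underlies a characteristic diagram all of whose nodes are solid.
\item There is no computable function $f$ such that every diagram with $e$ edges
that occurs does so in some genus $g\leq f(e)$.
\end{enumerate}
\end{theorem}
\begin{proof}
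(i) Take a triple system with group $G$. Add a generator $o$ and a triple
$\{o,x,x\}$ for each generator $x$, including $x=o$. Add further copies of
$\{o,o,o\}$ until there are more triples than generators. The group is still
$G$. Let $\Lambda$ be the incidence graph, with an I-node for each generator, a
Seifert node for each triple, and three edges from each triple to its members.
It is a connected admissible diagram.

For every marking $\mu$, the group $\Gamma(\Lambda,\mu)$ maps onto $G$, and it
equals $G$ if all $q_s=1$. By Corollary \ref{intro:cor},
\begin{equation}\label{eq:iff}
\text{$\Lambda$ occurs if and only if $G$ is trivial.}
\end{equation}
Proposition \ref{prop:trivial} gives the first statement.

The underlying graph is connected and bipartite. So the only other way to make
it an admissible diagram with solid nodes is to exchange the two kinds of nodes.
That diagram has more I-nodes than Seifert nodes. All of its groups therefore
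map onto $\Z_2$, and it does not occur. This gives the second statement.

(ii) Suppose such an $f$ exists. Let $G$ and $\Lambda$ be as above, and let $e$
be the number of edges of $\Lambda$. Consider the books over $\Lambda$ in which
all $q_s=1$, all pages have negative Euler characteristic, and the boundary is
connected of genus at most $f(e)$. Such a book is determined by its pages, the
cyclic orders, and the isotopy classes of the gluing maps of the annuli. There
are finitely many choices for these, so we can compute a finite list of
triangulations that includes every such book and nothing else. We claim that $G$
is trivial if and only if a book on the list embeds in $\sphere$.

If one of them embeds, then $\Lambda$ occurs by Lemma \ref{lem:recognition}, and
$G$ is trivial by \eqref{eq:iff}. Conversely, if $G$ is trivial, then
$\Lambda=\Lambda_M$ for some $M\in\cM_g$ with $g\leq f(e)$. From each Seifert
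piece of $M$ with an exceptional fiber, remove the companion described at the
start of Section \ref{sec:fibers}. What is left of the piece is a collar of an
annulus, that is, a solid torus in which the three frontier annuli have
multiplicity one. The complement in $\sphere$ stays connected, and the Euler
characteristic is unchanged. So we obtain an embedded book from the list. This
proves the claim.

By Matou\v sek--Sedgwick--Tancer--Wagner \cite{MSTW}, there is an algorithm that
decides whether a triangulated compact $3$-manifold with boundary embeds in
$\sphere$. We could therefore decide whether $G$ is trivial, contradicting
Proposition \ref{prop:trivial}.
\end{proof}

\section{Examples}\label{sec:examples}

We now show that the bounds of Theorem \ref{thm:bounds} are attained. The
building block is a horizontal pair of pants in a Seifert fibered link exterior.
Such surfaces, with non-integral boundary slopes, are studied in \cite{EO}.

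\subsection{Caps}
Let $D_1,D_2$ be disjoint disks in the interior of a disk $D$, and put
$P:=\overline{D-D_1-D_2}$. Choose a map $\theta\colon P\to S^1$ with degrees $4$
and $-3$ on $\partial D_1$ and $\partial D_2$, and hence degree $1$ on
$\partial D$. Let $R\simeq P\times I$ be a thin neighborhood of the graph of
$\theta$ in $P\times S^1$. The \emph{cap} is
\[
C:=R\cup(D_1\times S^1)\cup(D_2\times S^1)\subset D\times S^1 .
\]
Two sides of $R$ have multiplicities $4$ and $3$ in the solid tori
$D_1\times S^1$ and $D_2\times S^1$. The third side, $A_C$, has multiplicity one
in $D\times S^1$. The complement of $C$ in $D\times S^1$ is the product of $P$
with an open interval. So it is connected, and it meets $\partial D\times S^1$
in the complement of $A_C$.

Let $Z\subset\sphere$ be a compact $3$-submanifold and $A\subset\partial Z$ an
annulus. Identify a collar $A\times[0,1]$ outside $Z$ with $D\times S^1$ so that
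$A\times\{0\}=A_C$. This places a copy of $C$ in $\sphere$ with $C\cap Z=A$. We
call this \emph{attaching a cap along $A$}. If $Z$ has connected complement,
then so does $Z\cup C$.

\begin{proposition}\label{prop:tree}
For every $g\geq2$ there is $M\in\cM_g$ with $2g-1$ exceptional fibers such that
$\Lambda_M$ is a tree with $3g-3$ edges and $3g-2$ nodes.
\end{proposition}
\begin{proof}
Take a solid torus in $\sphere$ with $g-1$ disjoint parallel annuli of
multiplicity $3$ in its boundary, and attach a cap along each of them. The
result $M$ has connected complement and Euler characteristic $1-g$. The sides of
the $g-1$ copies of $R$ cut $M$ into these I-bundles and $2g-1$ solid tori, each
of multiplicity $3$ or $4$. Lemma \ref{lem:recognition} applies.
\end{proof}

\subsection{Stars}

\begin{proposition}\label{prop:star}
Let $g\geq4$. The star with a hollow center and $n$ Seifert leaves occurs in
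genus $g$ if and only if $n\leq2g$.
\end{proposition}
\begin{proof}
Necessity is Theorem \ref{thm:bounds}.

For the converse, write $\sphere=U\cup(T\times[0,1])\cup U'$, where $T$ is a
Heegaard torus and $U,U'$ are solid tori. Let $A\subset T$ be an annular
neighborhood of a $(2,3)$-curve. The solid torus $A\times[0,1]$ meets $U$ and
$U'$ in annuli of multiplicities $2$ and $3$. The rest of its boundary consists
of two annuli $F_1,F_2$. The union $U\cup(A\times[0,1])\cup U'$ has connected
complement.

For $k\geq1$, attach caps to this union along $k$ disjoint essential annuli in
the interior of $F_1$, and call the result $Z_k$. Its boundary is connected of
genus $k+1$. It contains $2k+2$ \emph{special} solid tori, namely $U$, $U'$ and
two in each cap. Each of these meets $\partial Z_k$ in one annulus of
multiplicity at least two, which we also call special. The complement of the
special annuli in $\partial Z_k$ consists of $F_2$ and $k+1$ further components.
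Each of the latter is the union of a subannulus of $F_1$ with one or two lids of
the copies of $R$, so it has negative Euler characteristic.

Write $g-2=k+l$ with $k,l\geq1$, and place copies of $Z_k$ and $Z_l$ in disjoint
balls in $\sphere$. The exterior $X$ of their union is connected. By Theorem
\ref{thm:myers}, $X$ contains an arc from the annulus $F_2$ of $Z_k$ to the
annulus $F_2$ of $Z_l$ whose exterior $Y$ is excellent. The surface $\partial Y$
is connected of genus $g$, and it contains $(2k+2)+(2l+2)=2g$ special annuli.
The two copies of $F_2$ have been joined into a four-holed sphere. So every
component of the complement of the special annuli in $\partial Y$ has negative
Euler characteristic. The special annuli are therefore essential and pairwise
non-parallel in $\partial Y$.

Given $n\leq2g$, let $M$ be the union of $Y$ and $n$ of the special solid tori.
Its exterior consists of the two copies of $A\times[0,1]$, the copies of $R$,
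the neighborhood of the arc, and the remaining special solid tori. This set is
connected. So $\partial M$ is connected of genus $g$, and by Lemma
\ref{lem:recognition} the diagram $\Lambda_M$ is the required star.
\end{proof}

Theorem \ref{thm:bounds} and Propositions \ref{prop:tree} and \ref{prop:star}
together prove Theorem \ref{intro:bounds}.

\begin{thebibliography}{99}

\bibitem{Bon} F.~Bonahon, \emph{Geometric structures on $3$-manifolds},
Handbook of Geometric Topology, North-Holland, 2002, 93--164.

\bibitem{Bud} R.~Budney, \emph{JSJ-decompositions of knot and link complements
in $S^3$}, Enseign. Math. 52 (2006), 319--359.

\bibitem{CL} T.~Cochran, J.~Levine, \emph{Homology boundary links and the
Andrews--Curtis conjecture}, Topology 30 (1991), 231--239.

\bibitem{DRS} J.~van Dobben de Bruyn, D.~Roberson, S.~Schmidt,
\emph{Asymmetric graphs with quantum symmetry}, arXiv:2311.04889.

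\bibitem{EMO} K.~Eto, S.~Matsuzaki, M.~Ozawa, \emph{An obstruction to embedding
$2$-dimensional complexes into the $3$-sphere}, arXiv:1503.02170.

\bibitem{EO} M.~Eudave-Mu\~noz, M.~Ozawa, \emph{Characterization of
$3$-punctured spheres in non-hyperbolic link exteriors}, arXiv:1805.12523.

\bibitem{Fox} R.~H.~Fox, \emph{On the imbedding of polyhedra in $3$-space},
Ann. of Math. 49 (1948), 462--470.

\bibitem{GA} F.~Gonz\'alez-Acu\~na, \emph{Homomorphs of knot groups},
Ann. of Math. 102 (1975), 373--377.

\bibitem{How} J.~Howie, \emph{A proof of the Scott--Wiegold conjecture on free
products of cyclic groups}, J. Pure Appl. Algebra 173 (2002), 167--176.

\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{JS} W.~Jaco, P.~Shalen, \emph{Seifert fibered spaces in $3$-manifolds},
Mem. Amer. Math. Soc. 21 (1979), no.~220.

\bibitem{Joh} K.~Johannson, \emph{Homotopy Equivalences of $3$-Manifolds with
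Boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{JL} D.~Johnson, C.~Livingston, \emph{Peripherally specified homomorphs
of knot groups}, Trans. Amer. Math. Soc. 311 (1989), 135--146.

\bibitem{KOW} Y.~Koda, M.~Ozawa, Y.-S.~Wang, \emph{Essential annuli in genus two
handlebody exteriors}, arXiv:2404.04503.

\bibitem{Lic} W.~B.~R.~Lickorish, \emph{A representation of orientable
combinatorial $3$-manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{MSTW} J.~Matou\v sek, E.~Sedgwick, M.~Tancer, U.~Wagner,
\emph{Embeddability in the $3$-sphere is decidable}, J. ACM 65 (2018), Art.~5.

\bibitem{Mye} R.~Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds},
Topology Appl. 49 (1993), 115--127.

\bibitem{Slo} W.~Slofstra, \emph{Tsirelson's problem and an embedding theorem
for groups arising from non-local games}, J. Amer. Math. Soc. 33 (2020), 1--56.

\bibitem{Wal} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are
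sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{Wa} A.~H.~Wallace, \emph{Modifications and cobounding manifolds},
Canad. J. Math. 12 (1960), 503--528.

\bibitem{Wan} Y.-S.~Wang, \emph{JSJ decomposition for handlebody-knots},
arXiv:2205.03547.

\bibitem{WanH} Y.-S.~Wang, \emph{Hopf handlebody-links: their symmetry and
classification}, arXiv:2608.21856.

\end{thebibliography}

\end{document}
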